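\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\En}{\mathcal E}
\newcommand{\Rn}{\mathfrak R_n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}

\title{Exact minimax rates for low rank smooth kernels on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symmetric kernel on the vertices of a weighted graph is observed with bounded noise at $n$ uniformly sampled pairs of vertices. It has rank at most $r$ and a bounded Sobolev norm, defined through a power of the graph Laplacian. Koltchinskii and Rangel bounded the estimation error in this model. Their upper bounds contain logarithmic factors, and their tractable estimator needs a coherence assumption on the kernel. We construct an adaptive polynomial time estimator whose risk bound has neither. We prove that it attains the minimax risk up to a constant, for all values of the parameters, on every graph with delocalized spectral projectors, including all vertex-transitive graphs. On general graphs the risk is not determined by the eigenvalues. For every weighted graph we determine it, through semidefinite programs, up to a power of $\log(2r)$, and hence up to a constant when the rank is bounded.
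\end{abstract}

\section{Introduction}\label{s:intro}

We consider the following problem of Koltchinskii and Rangel \cite{KR}. Let $V$ be the vertex set of a known weighted graph, let $m=|V|$, and let $\Pi$ be the uniform distribution on $V$. The data are $n$ independent copies $(X_j,X_j',Y_j)$ of a triple $(X,X',Y)$ such that
\[
(X,X')\sim\Pi^2,\qquad |Y|\le a,\qquad \EE(Y\mid X,X')=S_*(X,X').
\]
The constant $a$ is known. The symmetric kernel $S_*$ is to be estimated, and it is expected to have small rank and to vary slowly along the edges.

We first fix notation. For functions on $V$, the symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L_2(\Pi)$, and $\Pi f=\int f\,d\Pi$. We put $(f\otimes g)(u,v)=f(u)g(v)$. A kernel $A$ is identified with the operator $f\mapsto\int A(\cdot,v)f(v)\Pi(dv)$. Its operator, nuclear and Hilbert--Schmidt norms are $\|A\|$, $\|A\|_1$ and $\|A\|_2$. In this normalization $\|A\|_2=\|A\|_{L_2(\Pi^2)}$ and $\tr A=\int A(v,v)\Pi(dv)$. A function also denotes the operator of multiplication by it. We write $\preceq$ for the semidefinite order, $A_+$ for the positive part of a symmetric operator, and $P_H$ for the orthogonal projector onto $H$. Positive constants $c,C$ may change from line to line, and are absolute unless a dependence is indicated. When we speak of polynomial time, spectral decompositions and semidefinite programs count as polynomial time operations.

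The graph has symmetric weights $a_{uv}\ge0$ and Laplacian $\Delta f(u)=\sum_v a_{uv}(f(u)-f(v))$. Fix $q>0$ and put $W=\Delta^q$. Let $0=\lambda_1\le\dots\le\lambda_m$ be the eigenvalues of $W$, with eigenfunctions $\phi_j$ orthonormal in $L_2(\Pi)$, and let $\lambda_{m+1}=\infty$. Put
\[
H_l=\operatorname{span}(\phi_1,\dots,\phi_l),\qquad F(\lambda)=\#\{j:\lambda_j\le\lambda\}.
\]
For $1\le r\le m$ and $\rho>0$, the minimax risk is
\[
\Rn=\inf_{\hat S}\sup\EE\|\hat S-S_*\|_2^2 ,
\]
where the supremum is over all distributions as above with $\rank S_*\le r$ and $\|W^{1/2}S_*\|_2\le\rho$. A parameter count on $H_l\otimes H_l$ suggests the rate
\begin{equation}\label{delta}
\delta_n=a^2\wedge\min_{1\le l\le m}\Bigl[\frac{a^2(r\wedge l)l}{n}+\frac{\rho^2}{\lambda_{l+1}}\Bigr].
\end{equation}

In \cite{KR} this rate is attained up to a factor $\log(nm)$ by a nonconvex least squares estimator, for which no efficient algorithm is given. The main theorem there (Theorem~6) concerns a convex estimator with a tuning parameter $\lambda$. For $n\ge m\log(2m)$, and under regularity conditions on the spectrum, it gives with probability at least $1-e^{-t}$
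\begin{equation}\label{KRmain}
\|\hat S-S_*\|_2^2\le\inf_{|S|\le a}\Bigl[\|S-S_*\|_2^2+C\frac{a^2m\bar\varphi(S;\lambda)\log(2m)}{n}+\frac{\|W^{1/2}S\|_2^2}{\lambda}\Bigr]+C\frac{a^2t_{n,m}}n .
\end{equation}
Here $t_{n,m}$ is $t$ plus an iterated logarithm, and $\bar\varphi$ is a coherence function. One always has $m\bar\varphi(S;\lambda)\ge\rank(S)F(\lambda)$. If the range of $S$ lies in $H_{F(\lambda)}$, then $m\bar\varphi(S;\lambda)=m\rank(S)$, so that smoothness brings no gain. The lower bounds of \cite{KR} contain additional terms, and match \eqref{delta} only on a restricted range of the parameters.

We know of no later work that closes these gaps. Rao et al.\ \cite{Rao} analyze a nuclear norm weighted by the Laplacian. For completion inside known subspaces, the recent bounds of Yang and Ma \cite{YM} involve coherence, the condition number and logarithms. Minsker's estimator of a heavy-tailed matrix mean \cite{Mi} can be used to remove coherence, but it keeps a logarithm of the dimension. The PAC-Bayesian bounds of \cite{CG} avoid that logarithm, but we do not know a polynomial time implementation. In ordinary matrix completion, which corresponds to $l=m$, bounds without logarithms are known \cite{KMO,Kl,LW}. Minimax rates for functions, rather than kernels, on graphs with polynomially growing eigenvalues are given in \cite{KZ}.

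Our results are as follows. In Section~\ref{s:upper} we construct a polynomial time estimator, depending on neither $r$ nor $\rho$, such that on every graph and for every $n$
\begin{equation}\label{new}
\EE\|\hat S-S_*\|_2^2\le C\inf_{S\ne0,\ \lambda>0}\Bigl[\|S-S_*\|_2^2+\frac{a^2(\rank(S)\wedge F(\lambda))F(\lambda)}{n}+\frac{\|W^{1/2}S\|_2^2}{\lambda}\Bigr],
\end{equation}
where $S$ runs over symmetric kernels. Thus the coherence function, the logarithm and the conditions on the spectrum are all removed from \eqref{KRmain}. In Section~\ref{s:lower} we prove the matching lower bound when the spectral projectors of $W$ are delocalized in a weak sense. For such graphs,
\[
\Rn\asymp\delta_n\qquad\text{for all }n,m,r,\rho,a .
\]
This cannot hold for all graphs: two graphs with the same spectrum can have risks of order $a^2$ and $a^2/n$. We therefore define a finer quantity $\Phi_n$, and show in Sections~\ref{s:lower} and~\ref{s:general} that, on every weighted graph,
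\begin{equation}\label{allgraphs}
\frac{c_q\,\Phi_n}{\log^{q\vee1}(2r)}\le\Rn\le C\,\Phi_n\log(2r).
\end{equation}
The upper bound is again attained in polynomial time.

Two points remain open. We do not close the gap in \eqref{allgraphs} for localized graphs and unbounded rank. Also, \eqref{new} is a bound in expectation: we do not recover the leading constant $1$ or the additive deviation term of \eqref{KRmain}.

\section{Minimax lower bounds}\label{s:lower}

We measure delocalization by
\[
\kappa=\inf_{\lambda\ge0}\Pi(\theta_\lambda\wedge1),\qquad \theta_\lambda=\frac1{F(\lambda)}\sum_{\lambda_j\le\lambda}\phi_j^2 .
\]
Since $\Pi\theta_\lambda=1$, we have $0<\kappa\le1$. The value of $\kappa$ does not depend on the choice of eigenfunctions.

\begin{theorem}\label{t:dense}
For all $q,\kappa_0>0$ there is $c(q,\kappa_0)>0$ such that, on every weighted graph with $\kappa\ge\kappa_0$ and for all $n,r,\rho,a$,
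\[
\Rn\ge c(q,\kappa_0)\,\delta_n .
\]
\end{theorem}

\begin{remarks}
(1) On a vertex-transitive graph $\theta_\lambda\equiv1$, so $\kappa=1$.

(2) The ``dense case'' of \cite{KR} is described by $Q_p=\max_j\|\phi_j\|_{L_p(\Pi)}^2$. Let $p>2$ and $s=(2Q_p^{p/2})^{2/(p-2)}$. Since $\|\theta_\lambda\|_{L_{p/2}(\Pi)}\le Q_p$, we have $\Pi(\theta_\lambda1_{\{\theta_\lambda>s\}})\le1/2$. Hence $\kappa\ge1/(2s)$.

(3) The lower bound of \cite{KR} in the dense case never exceeds $Ca^2r/\sqrt{n\log m}$. In particular it tends to zero as $m\to\infty$ with $n,r$ fixed.
\end{remarks}

For an arbitrary graph, $\lambda>0$ and an integer $k\ge0$, define
\begin{equation}\label{w}
w_\lambda(k)=\min\bigl\{\Pi D:\ D\colon V\to[0,2],\ \tr(I-D-W/\lambda)_+\le k\bigr\}.
\end{equation}
This is a semidefinite program. Informally, $w_\lambda(k)$ is the proportion of vertices that must be given up so that about $k$ eigenvalues below $\lambda$ remain. Taking $D\equiv1$ shows that $w_\lambda(k)\le1$, and testing on constants shows that $w_\lambda(0)=1$. Also, $w_\lambda(k)$ is nondecreasing in $\lambda$ and vanishes for $k\ge F(\lambda)$. With $k,l$ running over integers, put
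\begin{equation}\label{Phi}
\psi_n(\lambda)=\max_{0\le k<r}\ \min_{l\ge0}\Bigl[\frac{(k+1)l}{n}+w_\lambda(k)w_\lambda(l)\Bigr],\qquad
\Phi_n=\inf_{\lambda>0}\Bigl[a^2\psi_n(\lambda)+\frac{\rho^2}\lambda\Bigr].
\end{equation}
The listed properties give $1/n\le\psi_n(\lambda)\le1$ and $a^2/n\le\Phi_n\le\delta_n$.

\begin{theorem}\label{t:lowgen}
On every weighted graph and for all $n,r,\rho,a$,
\[
\Rn\ge\frac{c_q\,\Phi_n}{\log^{q\vee1}(2r)} .
\]
\end{theorem}

In all proofs we take $a=1$, which is possible by rescaling. As observed in \cite{KR}, the difficulty is to construct kernels that are both smooth and uniformly bounded. We do this with the heat operator $T_t=e^{-t\Delta}$. It has a nonnegative kernel, $T_t1=1$ and $0\preceq T_t\preceq I$.

Let $A(u,v)=\langle y_u,y_v\rangle$ be the Gram kernel of Euclidean vectors $y_v$. Define
\begin{equation}\label{energy}
\En_t(A)=\tr\bigl((I-T_t)A\bigr)=\frac12\iint T_t(u,v)|y_u-y_v|^2\,\Pi(du)\Pi(dv),
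\end{equation}
and write $\En_t(f)=\En_t(f\otimes f)$ for a function $f$. Let $A^\flat$ be the Gram kernel of the vectors $y_v/(1\vee|y_v|)$. Projection onto the unit ball is a contraction, so
\begin{equation}\label{flat}
A^\flat(v,v)=A(v,v)\wedge1,\qquad\|A^\flat\|\le\|A\|,\qquad\En_t(A^\flat)\le\En_t(A).
\end{equation}
Denote by $\mathcal C_t(p,d,\eps)$ the set of kernels $A\succeq0$ such that
\[
\max_vA(v,v)\le1,\qquad\tr A=p,\qquad\|A\|\le p/d,\qquad\En_t(A)\le\eps p .
\]
Both theorems will be deduced from the next statement.

\begin{proposition}\label{p:engine}
Let $t,p,p',d>0$ and $0<\gamma\le1$. Let $\omega_1,\dots,\omega_k\colon V\to[0,1]$ have disjoint supports and satisfy
\begin{equation}\label{cells}
\max_i\|\omega_i\|^2\le\frac pk,\qquad\sum_{i=1}^k\langle T_t\omega_i,\omega_i\rangle\ge\gamma p .
\end{equation}
Suppose that either $2k\le r$, or $k=p=1$ and $\omega_1\equiv1$. If $\mathcal C_t(p',d,1/2)$ is nonempty, then
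\[
\Rn\ge c_q\gamma^4\Bigl(pp'\wedge\frac{kd}n\wedge\rho^2t^q\Bigr).
\]
\end{proposition}

\begin{proof}
Write $T=T_t$ and take $B\in\mathcal C_t(p',d,1/2)$. Let $\xi=(\xi_1,\dots,\xi_k)$ consist of independent centered Gaussian functions with covariance $B$, and put $f_i(v)=B(v,v)^{1/2}\operatorname{sign}\xi_i(v)$. Then
\[
|f_i|\le1,\qquad\|f_i\|^2\le p',\qquad\EE f_i(u)\xi_i(v)=\sqrt{2/\pi}\,B(u,v).
\]
Let $U=\sum_iT\omega_i\otimes Tf_i$. Since $|\sum_i\omega_i\otimes f_i|\le1$ and $T$ is a Markov operator, $|U|\le1$. Fix $\beta\in(0,1]$ and put $\delta=\beta^2pp'$. In the two cases of the proposition, define respectively
\[
S=\tfrac\beta8(U+U^\top),\quad S_0=0;\qquad\qquad
S=\tfrac18(1+\beta Tf_1)\otimes(1+\beta Tf_1),\quad S_0\equiv\tfrac18 .
\]
In both cases $\rank S\le r$, $|S|\le1/2$, $WS_0=0$, and $S-S_0=TS'T$ with $\|S'\|_2^2\le9\delta/64$. Moreover $\|W^{1/2}T\|^2\le\sup_{x\ge0}x^qe^{-2tx}=C_qt^{-q}$. So $S$ belongs to the class whenever $\delta\le\rho^2t^q/C_q$.

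Given $\xi$, let the responses take the values $\pm1$ with regression function $S$, and let $\mathcal D$ denote the data. The Kullback--Leibler divergence of one observation from the model with regression function $S_0$ is at most the $\chi^2$ divergence $\|S-S_0\|_2^2/(1-S_0^2)\le\delta$. Hence the mutual information of $\xi$ and $\mathcal D$ is at most $n\delta$.

Consider the Gaussian kernel $\Xi=\sum_i\omega_i\otimes\xi_i$. We have $\EE\|\Xi\|_2^2\le pp'$, and $\langle h,\Xi\rangle$ has variance at most $\sigma^2=pp'/(kd)$ when $\|h\|_2=1$. Let $K(\mathcal D)$ be the Kullback--Leibler divergence of the posterior law of $\xi$ from the prior. As in \cite{RZ}, the variational formula for this divergence gives $s\,\EE(\langle h,\Xi\rangle\mid\mathcal D)\le K(\mathcal D)+s^2\sigma^2/2$ for all $s>0$. Optimizing in $s$ and $h$ and taking expectations,
\begin{equation}\label{post}
\EE\|\EE(\Xi\mid\mathcal D)\|_2^2\le2\sigma^2n\delta .
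\end{equation}

On the other hand,
\[
\EE\langle U,\Xi\rangle=\sqrt{2/\pi}\,\tr(TB)\sum_i\langle T\omega_i,\omega_i\rangle,\qquad
\EE\langle U^\top,\Xi\rangle=\sqrt{2/\pi}\sum_i\langle BT\omega_i,T\omega_i\rangle\ge0 .
\]
The term $Tf_1\otimes Tf_1$ is even in $\xi$, so it is uncorrelated with $\Xi$. Since $\tr(TB)\ge p'/2$, we get $\EE\langle S-S_0,\Xi\rangle\ge\gamma\sqrt{\delta pp'}/21$.

Suppose that an estimator $\hat S$ has Bayes risk $R\le\delta$. Then $\EE\|\hat S-S_0\|_2^2\le4\delta$. Write $S-S_0=(S-\hat S)+(\hat S-S_0)$ and apply the Cauchy--Schwarz inequality to each term, using \eqref{post} for the second. After division by $\sqrt{pp'}$,
\[
\frac{\gamma\sqrt\delta}{21}\le\sqrt R+2\sqrt\delta\,\sqrt{\frac{2n\delta}{kd}} .
\]
If $\delta\le c\gamma^2kd/n$ with $c$ small, this gives $R\ge\gamma^2\delta/42^2$. The same is trivially true if $R>\delta$. It remains to take $\delta=pp'\wedge(c\gamma^2kd/n)\wedge(\rho^2t^q/C_q)$.
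\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dense}]
We write $\kappa$ for $\kappa_0$. For $\lambda>0$ let $A_\lambda=\bigl(F(\lambda)^{-1}\sum_{\lambda_j\le\lambda}\phi_j\otimes\phi_j\bigr)^\flat$. By \eqref{flat},
\begin{equation}\label{Alam}
A_\lambda(v,v)\le1,\qquad\tr A_\lambda\ge\kappa,\qquad\|A_\lambda\|\le1/F(\lambda),\qquad\En_t(A_\lambda)\le t\lambda^{1/q}.
\end{equation}

The $\omega_i$ will be indicators of sets that retain heat. Higher order Cheeger inequalities \cite{LOT,LRTV} produce such sets with a logarithmic loss. In the next lemma the loss depends on the growth of $F$ instead, and this loss can be compensated. The proof compares spectral and isoperimetric bounds on the heat flow, in the spirit of \cite{ABS,GMT}. Put
\[
\eps=\kappa^2/800,\qquad\Lambda=(26/\kappa^2)^q .
\]

\begin{lemma}\label{l:small}
Let $\lambda>0$, $l=F(\lambda)$, $K=F(\Lambda\lambda)/l$ and $t=\eps\lambda^{-1/q}$. There are disjoint sets of total measure at least $\eps$, each of which satisfies
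\begin{equation}\label{goodset}
\Pi(C)\le\alpha:=\frac{200K^2}{\kappa^8l},\qquad\langle T_t1_C,1_C\rangle\ge\frac12\Pi(C).
\end{equation}
\end{lemma}

\begin{proof}
Take a maximal family of disjoint nonempty sets satisfying \eqref{goodset}, and let $V_0$ be their union. Suppose that $\Pi(V_0)<\eps$. Let $J$ be multiplication by $1_{V\setminus V_0}$, and let $T'=JT_tJ$.

Let $g\ge0$ vanish on $V_0$, with $\Pi\{g>0\}\le\alpha$. By maximality, every level set $C=\{g^2>s\}$ has $\En_t(1_C)\ge\Pi(C)/2$. Integrating in $s$ and using the Cauchy--Schwarz inequality,
\[
\tfrac12\|g\|^2\le\tfrac12\iint T_t(u,v)|g(u)^2-g(v)^2|\,\Pi(du)\Pi(dv)\le\sqrt{2\En_t(g)}\,\|g\|.
\]
Thus $\En_t(g)\ge\|g\|^2/8$. Now let $f\ge0$ vanish on $V_0$, with $\Pi f\le1$, and take $g=(f-1/\alpha)_+$. Since $\En_t(f)\ge\En_t(g)$ and $g^2\ge f^2-2f/\alpha$,
\[
\|T'f\|^2\le\langle T_tf,f\rangle\le\tfrac78\|f\|^2+\tfrac1{4\alpha}.
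\]
The function $T'f$ satisfies the same assumptions as $f$. Therefore, for every integer $s\ge0$,
\begin{equation}\label{nash}
\|(T')^sf\|^2\le(7/8)^s\|f\|^2+2/\alpha .
\end{equation}

Let $N(u,v)=lA_\lambda(u,v)^2$ and $N'=JNJ$. By \eqref{Alam}, $0\le N(u,v)\le l$ and $\tr N\ge\kappa^2l$. Since $lA_\lambda^2\preceq A_\lambda$, each column of $N$ has integral at most $1$. If $A_\lambda$ is the Gram kernel of $y_v$, then $N$ is the Gram kernel of $\sqrt l\,y_v\otimes y_v$. The map $y\mapsto y\otimes y$ is $2$-Lipschitz on the unit ball, so $\En_t(N)\le4\eps l$. Also $\tr((I-J)N)\le\eps l$. It follows that $\tr N'\ge(\kappa^2-\eps)l$ and
\[
\tr\bigl((I-T')N'\bigr)=\|(I-T_t)^{1/2}JN^{1/2}\|_2^2\le2\En_t(N)+2\tr((I-J)N)\le10\eps l .
\]

Let $P$ be the spectral projector of $T'$ for the interval $[31/32,1]$. As $I-P\preceq32(I-T')$, we get $\tr(PN')\ge(\kappa^2-321\eps)l\ge\kappa^2l/2$. By interlacing, and since $800\log(32/31)<26$, we have $\rank P\le Kl$. Hence $\|PN'\|_2^2\ge bl$, where $b=\kappa^4/(4K)$.

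Put $y=(7/8)^{s/2}$, so that $y\le(31/32)^{2s}$. Applying \eqref{nash} to the columns of $N'$ gives
\[
ybl\le\|(T')^sN'\|_2^2\le y^2l+2/\alpha .
\]
Choose $s$ with $b/4\le y\le b/2$. Then $2/\alpha\ge3b^2l/16$, so $\alpha<171K^2/(\kappa^8l)$. This contradicts the definition of $\alpha$.
\end{proof}

Let $\lambda=2\rho^2/\delta_n$ and $F_i=F(\Lambda^i\lambda)$ for $i=0,1,2$. Since $\rho^2/\lambda_{F_0+1}\le\delta_n/2$, definition \eqref{delta} gives
\[
(r\wedge F_0)F_0/n\ge\delta_n/2 .
\]
For some $i\in\{0,1\}$ we have $(F_{i+1}/F_i)^2\le F_2/F_0$. Apply Lemma~\ref{l:small} at $\Lambda^i\lambda$. The resulting sets have measure at most $\alpha'=200F_2/(\kappa^8F_0^2)$. Since $T_t$ decreases in $t$, they satisfy the second inequality in \eqref{goodset} with $t=\eps(\Lambda^2\lambda)^{-1/q}$. By positivity of the heat kernel, so does any union of them.

Let $k'=(r/2)\wedge(\eps/(2\alpha'))$. If $k'\ge1$, put $k=\lfloor k'\rfloor$. Adding the sets one at a time, form $k$ disjoint unions with measures in $[\eps/(2k),\eps/k]$. Their indicators satisfy \eqref{cells} with $p=\eps$ and $\gamma=1/4$. If $k'<1$, take $k=p=\gamma=1$ and $\omega_1\equiv1$. In either case $k\ge k'/2$, and so
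\[
kF_2\ge c_\kappa(rF_2\wedge F_0^2)\ge c_\kappa(r\wedge F_0)F_0 .
\]
Finally, \eqref{Alam} shows that $A_{\Lambda^2\lambda}\in\mathcal C_t(p',p'F_2,1/2)$ with some $p'\ge\kappa$. Each of the three terms in Proposition~\ref{p:engine} is now at least $c(q,\kappa)\delta_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lowgen}]
The covariances are now obtained from the dual of \eqref{w}.

\begin{lemma}\label{l:dual}
Let $w=w_\lambda(k)>0$, $0<\eps\le1$ and $t^q\lambda=(\eps/2)^{q\vee1}$. Then $\mathcal C_t(w/2,(k+1)/4,\eps)$ is nonempty.
\end{lemma}

\begin{proof}
For $k=0$ the constant kernel $w/2$ belongs to this set. Let $k\ge1$ and $L=(I-T_t)/\eps$. Then $2L\preceq I+W/\lambda$. For $q\ge1$ this follows from $1-e^{-x}\le x$ and $x\le1+x^q$, and for $q<1$ from $1-e^{-x}\le x^q$.

For any $D\colon V\to[0,1]$ we therefore have $I-2D-W/\lambda\preceq2(I-D-L)$. By \eqref{w}, either $2\Pi D\ge w$ or $2\tr(I-D-L)_+>k$. In both cases
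\[
\max_{0\preceq A\preceq(w/k)I}\bigl[\Pi D+\tr\bigl(A(I-D-L)\bigr)\bigr]=\Pi D+\frac wk\tr(I-D-L)_+\ge\frac w2 .
\]
By the minimax theorem, a single $A$ achieves the bound $w/2$ for all $D$. Minimizing pointwise over $D$ gives $\tr A^\flat-\En_t(A)/\eps\ge w/2$. By \eqref{flat}, the multiple of $A^\flat$ with trace $w/2$ has the required properties.
\end{proof}

The functions $\omega_i$ come from Gaussian thresholding, a variant of the rounding in \cite{LRTV}.

\begin{lemma}\label{l:round}
Let $k\ge1$ and $\eps\le1/(4+8\log(8k))$. If $\mathcal C_t(p,k/2,\eps)$ is nonempty, there are $\omega_1,\dots,\omega_k\colon V\to[0,1]$ with disjoint supports such that $\|\omega_i\|^2\le Cp/k$ and $\sum_i\langle T_t\omega_i,\omega_i\rangle\ge cp$.
\end{lemma}

\begin{proof}
Take $A$ in this set and let $\chi(v)=A(v,v)^{1/2}$. On $\{\chi>0\}$, let $g_1,\dots,g_k$ be independent centered Gaussian functions with covariance $\varrho(u,v)=A(u,v)/(\chi(u)\chi(v))$. Let $\alpha=1/(4k)$ and define $\beta$ by $\PP\{|g|>\beta\}=\alpha$, where $g$ is standard normal. Then $1\le\beta^2\le2\log(8k)$. Put
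\[
h_i=1_{\{|g_i|>\beta\}},\qquad\omega_i=\chi h_i\prod_{j\ne i}(1-h_j).
\]
These functions have disjoint supports.

The measure $T_t(u,v)\chi(u)\chi(v)\Pi(du)\Pi(dv)$ has mass at most $p$, and the integral of $\varrho$ against it is $\tr(T_tA)\ge(1-\eps)p$. By Markov's inequality for $1-\varrho$, it gives mass at least $p/2$ to the pairs with $\varrho(u,v)\ge\beta^2/(1+\beta^2)$. For such a pair, given $g_i(u)>\beta+1/\beta$, we have $g_i(v)>\beta$ with probability at least $1/2$. Hence
\[
\EE h_i(u)h_i(v)\ge\tfrac12\PP\{g>\beta+1/\beta\}\ge c\alpha .
\]
Independently, with probability at least $1-2k\alpha=1/2$, all the other $h_j$ vanish at $u$ and at $v$. Therefore $\EE\sum_i\langle T_t\omega_i,\omega_i\rangle\ge c_1p$ for an absolute $c_1>0$.

Since $h_i$ is an even function of $g_i$, its Hermite expansion gives $\EE h_i(u)h_i(v)\le\alpha^2+\alpha\varrho(u,v)^2$. Using $\|A\|_2^2\le\|A\|\tr A\le2p^2/k$, we get
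\[
\EE\|\omega_i\|^4\le\alpha^2p^2+\alpha\|A\|_2^2\le p^2/k^2 .
\]
Replace by zero each $\omega_i$ with $\|\omega_i\|^2>2p/(c_1k)$. By the last bound, this lowers $\EE\sum_i\langle T_t\omega_i,\omega_i\rangle$ by at most $c_1p/2$. Some realization therefore has the required properties.
\end{proof}

Let $\lambda=2\rho^2/\Phi_n$. Then $\psi_n(\lambda)\ge\Phi_n/2$. Let $k<r$ attain the maximum in \eqref{Phi}, and put $l=\lfloor n\Phi_n/(4(k+1))\rfloor$. It follows that
\[
w_\lambda(k)w_\lambda(l)\ge\Phi_n/4,\qquad(k+1)(l+1)/n\ge\Phi_n/4 .
\]
Take $\eps=1/(4+8\log(8r))$ and $t$ as in Lemma~\ref{l:dual}, so that $\rho^2t^q\ge c_q\Phi_n/\log^{q\vee1}(2r)$. By that lemma, Proposition~\ref{p:engine} may be used with $p'=w_\lambda(l)/2$ and $d=(l+1)/4$. If $k=0$, take $\omega_1\equiv1$. If $k\ge1$, Lemmas~\ref{l:dual} and~\ref{l:round} give $\lfloor(k+1)/2\rfloor\le r/2$ functions satisfying \eqref{cells} with $p=Cw_\lambda(k)$ and an absolute $\gamma$. In both cases the proposition yields the theorem.
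\end{proof}

\section{Spectral estimators with nonsymmetric matrix powers}\label{s:upper}

In this section we construct the estimator that satisfies \eqref{new}. We describe it for $a=1$. For $n<6$ take $\hat S=0$. Otherwise, form three disjoint subsamples of size $n'=\lfloor n/3\rfloor$. Within the first, form disjoint blocks of sizes $n_b=\lfloor2^{-b}n'\rfloor$ for $1\le b\le b_*=\lfloor\log_2n'\rfloor$.

Let $H\subset L_2(\Pi)$ have dimension $l\ge1$, and let $x(v)\in\mathbb R^l$ list the values at $v$ of an orthonormal basis of $H$. The matrix
\[
Z=Y\,x(X)x(X')^\top
\]
is an unbiased estimator of the matrix $M$ of $S_H=P_HS_*P_H$. We do not symmetrize $Z$, because the proof uses that its rank is at most one.

For block $b$, put $\nu=n_b/40$ and $\tau_0=\sqrt{Kl/\nu}$, where $K$ is a large absolute constant. Independently draw $N$ from the Poisson law with mean $\nu$, and $\tau$ uniformly from $[\tau_0,2\tau_0]$. For $1\le k\le l$, use the first $N$ observations of the block to compute
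\begin{equation}\label{power}
I+(\hat M/\tau)^L,\qquad\text{where}\quad\hat M=\frac1\nu\sum_{j\le N}Z_j,\quad L=2\lceil\log(el/k)\rceil .
\end{equation}
Let $P_{k,b}$ project onto the span of the left singular vectors of this matrix with singular values at least $2$. If $N>n_b$, put $P_{k,b}=0$. Also put $P_{k,b_*+1}=0$. Let $\bar Z$ be the average of the $Z_j$ over the second subsample, and let $S_{H,k,b}\in H\otimes H$ be the kernel with matrix $P_{k,b}\bar Z$.

The third subsample is used for aggregation. Given kernels $S_i$ and weights $\pi_i>0$ with $\sum_i\pi_i\le1$, first symmetrize each $S_i$ and truncate its values to $[-1,1]$. Neither operation increases the distance to $S_*$. The progressive mixture rule \cite{Ca,JRT} is
\[
\hat S=\frac1{n'}\sum_{s=0}^{n'-1}\sum_i\pi_i^{(s)}S_i,\qquad
\pi_i^{(s)}\propto\pi_i\exp\Bigl(-\frac18\sum_{j\le s}\bigl(Y_j-S_i(X_j,X_j')\bigr)^2\Bigr),
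\]
where $\pi^{(s)}$ is a probability vector and $j$ indexes the third subsample. For fixed $S_i$ it satisfies
\begin{equation}\label{agg}
\EE\|\hat S-S_*\|_2^2\le\min_i\Bigl[\|S_i-S_*\|_2^2+\frac{8\log(1/\pi_i)}{n'}\Bigr].
\end{equation}
Indeed, $x\mapsto e^{-(y-x)^2/8}$ is concave on $[-1,1]$ when $|y|\le1$. So the cumulative squared loss of the successive mixtures exceeds that of $S_i$ by at most $8\log(1/\pi_i)$. Taking expectations and using convexity gives \eqref{agg}.

Our estimator is the aggregate of all the kernels $S_{H_l,k,b}$, with weights $2^{-b-1}l^{-3}$. It requires $O(m^2\log n)$ singular value decompositions. Let $\mathcal S(r,l)$ be the set of symmetric kernels in $H_l\otimes H_l$ of rank at most $r$.

\begin{theorem}\label{t:main}
There are absolute constants $K,C$ such that, for every graph, every $n$ and every distribution in the model,
\begin{equation}\label{oracle}
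\EE\|\hat S-S_*\|_2^2\le C\min_{1\le r\le l\le m}\Bigl[\inf_{S\in\mathcal S(r,l)}\|S-S_*\|_2^2+\frac{a^2rl}n\Bigr].
\end{equation}
In particular, \eqref{new} holds. If $\rank S_*\le r$ and $\|W^{1/2}S_*\|_2\le\rho$, then $\EE\|\hat S-S_*\|_2^2\le C\delta_n$.
\end{theorem}

Together with Theorem~\ref{t:dense}, this gives the following.

\begin{corollary}
If $\kappa\ge\kappa_0$, then $c(q,\kappa_0)\delta_n\le\Rn\le C\delta_n$ for all $n,r,\rho,a$. The estimator $\hat S$ attains this rate simultaneously for all $r$ and $\rho$.
\end{corollary}

\begin{remarks}
(1) The proof of \eqref{oracle} does not use the graph. It applies to any orthonormal basis $\{\phi_j\}$.

(2) A deviation bound follows by the usual median device. Run the estimator on $O(1+t)$ disjoint subsamples and choose the estimate with the smallest median distance to the others. By the Markov and Hoeffding inequalities, with probability at least $1-e^{-t}$ its squared error obeys \eqref{new} with $n/(1+t)$ in place of $n$.
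\end{remarks}

\begin{example}
Let the graph be a discrete torus of fixed dimension $d$, with weights scaled so that $\lambda_{l+1}\asymp l^{2\beta}$ for $l<m$, where $\beta=q/d$. For every $\beta>0$, with no restriction on the sample size,
\[
\Rn\asymp a^2\wedge\Bigl[\Bigl(\Bigl(\frac{a^2\rho^{1/\beta}r}n\Bigr)^{\frac{2\beta}{2\beta+1}}\wedge\Bigl(\frac{a^2\rho^{2/\beta}}n\Bigr)^{\frac\beta{\beta+1}}\wedge\frac{a^2rm}n\Bigr)\vee\frac{a^2}n\Bigr].
\]
In \cite{KR} this rate is established up to logarithms, for $\beta>1/2$ and $n$ large enough.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We use only three properties of $Z$:
\begin{equation}\label{Z}
\rank Z\le1,\qquad M=\EE Z\text{ is symmetric},\qquad\EE\langle Z,B\rangle^2\le\|B\|_2^2\ \text{ for all matrices }B .
\end{equation}
The last one holds because $|Y|\le1$ and $x(X)$, $x(X')$ are independent with identity second moment matrix. Let $\mu_1,\dots,\mu_l$ be the eigenvalues of $M$, ordered by decreasing modulus.

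Under \eqref{Z}, the norm of $\hat M-M$ can be much larger than $\sqrt{l/\nu}$. We use its spectral radius instead. The benefit of asymmetry in low rank estimation was shown in \cite{CCF,BCN}; see also \cite{DHS} for a rank one signal in heavy-tailed noise. The idea of bounding the spectral radius through the second moment of the characteristic polynomial is taken from Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG}, who build on \cite{BZ}. These papers concern matrices with independent entries. Here the entries are dependent, the rank is arbitrary, and there is no spectral gap.

\begin{proposition}\label{p:power}
Let $Z_1,Z_2,\dots$ be independent copies of a matrix satisfying \eqref{Z}, and let $\nu>0$ and $1\le k\le l$. Let $P$ be the projector obtained from \eqref{power}, with $N,\tau_0,\tau$ as above. Suppose that at most $k$ of the $|\mu_i|$ exceed $\tau_0/4$. If $K$ is a sufficiently large absolute constant, then with probability at least $9/10$
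\begin{equation}\label{success}
\rank P\le Ck,\qquad\|(I-P)M\|_2^2\le\sum_{|\mu_i|\le\tau_0/4}\mu_i^2+Ck\tau_0^2 .
\end{equation}
\end{proposition}

Put $E=\hat M-M$. Let $\mathcal M$ be the complex linear span of the minors of an $l\times l$ matrix variable, including the constant $1$. Each $p\in\mathcal M$ has the form $\sum_\alpha c_\alpha x^\alpha$, where $\alpha$ runs over sets of entries. The next lemma says that the second moment of $p(E)$ is no larger than for a matrix with independent centered entries of variance $1/\nu$.

\begin{lemma}\label{l:minors}
For every $p\in\mathcal M$, we have $\EE|p(E)|^2\le\sum_\alpha|c_\alpha|^2\nu^{-|\alpha|}$.
\end{lemma}

\begin{proof}
Let $\partial_B$ denote the derivative in direction $B$. The finite-dimensional space $\mathcal M$ is invariant under translations, and its elements are affine in every direction of rank one. Hence
\[
p(E)=\Bigl[e^{-\partial_M}\prod_{j\le N}(1+\nu^{-1}\partial_{Z_j})\,p\Bigr](0).
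\]
All these operators commute. On $\mathcal M\otimes\mathcal M$, the generating function of the Poisson law gives
\[
\EE\prod_{j\le N}(1+\nu^{-1}\partial_{Z_j})\otimes(1+\nu^{-1}\partial_{Z_j})
=\exp\bigl(\partial_M\otimes1+1\otimes\partial_M+\nu^{-1}\EE\,\partial_Z\otimes\partial_Z\bigr).
\]
Multiply by $e^{-\partial_M}\otimes e^{-\partial_M}$, apply the result to $p\otimes\bar p$, and evaluate at zero. This gives
\[
\EE|p(E)|^2=\sum_{s\ge0}\frac1{\nu^ss!}\,\EE|\partial_{Z_1}\cdots\partial_{Z_s}p(0)|^2 .
\]
By \eqref{Z}, the second moment operator of $Z$ is at most the identity. The same then holds for $Z_1\otimes\dots\otimes Z_s$. So the $s$th expectation is at most the squared norm of the tensor of $s$th derivatives of $p$ at zero, which is $s!\sum_{|\alpha|=s}|c_\alpha|^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:power}]
Conditions \eqref{Z} are invariant under orthogonal changes of basis, so we may assume that $M$ is diagonal. Divide $M$, $\hat M$, $E$ and $\tau$ by $\tau_0$. Then $\tau$ is uniform on $[1,2]$, and Lemma~\ref{l:minors} holds with $Kl$ in place of $\nu$.

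\emph{Moments of determinants.} Let $R=\operatorname{diag}(r_i)$ be complex, with $\eta=\|R\|_2^2/(Kl)\le1/2$. Put $\eta_i=|r_i|^2/(Kl)$ and $\eta_J=\prod_{i\in J}\eta_i$, so that $\sum_{|J|=s}\eta_J\le\eta^s/s!$. In $\det(I-RE)$ there are $|J|!$ monomials with row set $J$, and each has a coefficient of modulus $\prod_{i\in J}|r_i|$. For every $i$,
\[
\sum_{J\ni i}|J|!\,\eta_J\le\eta_i\sum_{s\ge0}(s+1)\eta^s\le4\eta_i .
\]
Let $R'=\operatorname{diag}(r_i')$ be a second matrix of the same kind. In the difference of the two determinants, the monomials cancel unless $J$ contains an index with $r_i\ne r_i'$. By Lemma~\ref{l:minors},
\begin{equation}\label{det}
\EE|\det(I-RE)-\det(I-R'E)|^2\le\frac8{Kl}\sum_{i:\,r_i\ne r_i'}\bigl(|r_i|^2+|r_i'|^2\bigr).
\end{equation}

By the same count, a diagonal entry of the adjugate $\adj(I-RE)$ has second moment at most $\sum_s\eta^s\le2$. For $i\ne j$, a monomial in the $(i,j)$ entry has row set $J\cup\{i\}$ and column set $J\cup\{j\}$, for some $J$ containing neither $i$ nor $j$. There are $(|J|+1)!$ such monomials, so this entry has second moment at most $4\eta_i$. Summing over $i$, for every coordinate vector $e_j$,
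\begin{equation}\label{adj}
\EE|\adj(I-RE)e_j|^2\le4 .
\end{equation}
The same holds with $E^\top$ in place of $E$.

\emph{The good event.} Let $P_1$ project onto the coordinates with $|\mu_i|>1/4$. Put $M_1=MP_1$ and $M_0=M-M_1$. Define
\[
R(z)=(z-M)^{-1},\qquad\hat R(z)=(z-M-E)^{-1},\qquad D(z)=\det(I-R(z)E),
\]
and define $R_0,\hat R_0,D_0$ in the same way from $M_0$. We have $D\hat R=\adj(I-RE)R$, and this identity defines the left side when $D=0$. By \eqref{adj}, the $i$th column and the $i$th row of $D\hat R$ have expected squared norm at most $4|R_{ii}|^2$, provided $\|R\|_2^2\le Kl/2$. The analogous statement holds for $D_0\hat R_0$.

The function $D_0-1$ is holomorphic in $|z|>1/4$ and vanishes at infinity. On the circle $|z|=1/2$ we have $\|R_0\|\le4$, so \eqref{det} with $R'=0$ gives $\EE|D_0-1|^2\le128/K$ there. By Cauchy's formula,
\[
\EE\sup_{|z|\ge3/4}|D_0(z)-1|^2\le C/K .
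\]
Let $z_j=\tau e^{\mathrm i\vartheta_j}$, where $\vartheta_j=\pi(2j-1)/L$ and $1\le j\le L$. Since $L$ is even, $|\sin\vartheta_j|\ge2/L$. The diagonal matrices $R(z_j)$ and $R_0(z_j)$ differ in at most $k$ entries, which have modulus at most $L/2$. Their other entries have modulus at most $4/3$. As $kL^3\le Cl$, both matrices have $\eta\le C/K$, and \eqref{det} gives
\[
\sum_{j=1}^L\EE|D(z_j)-D_0(z_j)|^2\le\frac{CkL^3}{Kl}\le\frac CK .
\]
For $K$ large, the following event $\mathcal G$ therefore has probability at least $19/20$:
\[
|D_0(z)|\ge1/2\ \text{ for all }|z|\ge3/4,\qquad|D(z_j)|\ge1/2\ \text{ for all }j .
\]
On $\mathcal G$, the spectrum of $M_0+E$ lies in $|z|<3/4$, and no $z_j$ is an eigenvalue of $\hat M$.

\emph{Three estimates.} On $\mathcal G$, partial fractions give
\[
G:=\bigl(I+(\hat M/\tau)^L\bigr)^{-1}=\frac1L\sum_jz_j\hat R(z_j),\qquad
G_0:=\bigl(I+((M_0+E)/\tau)^L\bigr)^{-1}=\frac1L\sum_jz_j\hat R_0(z_j).
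\]
For real $\mu$,
\[
\int_1^2\frac{\mu^2\,d\tau}{|\tau e^{\mathrm i\vartheta}-\mu|^2}\le\frac{4\pi}{|\sin\vartheta|}.
\]
Indeed, the integrand is at most $4$ if $|\mu|\ge4$, and its integral over the real line is $\pi|\mu|/|\sin\vartheta|$. Averaging over $\tau$ as well as $E$, we obtain
\[
\EE\|D(z_j)\hat R(z_j)M_1\|_2^2\le\frac{16\pi k}{|\sin\vartheta_j|},\qquad
\EE\|D_0(z_j)P_1\hat R_0(z_j)\|_2^2\le4k .
\]
Note that $L^{-1}\sum_j|\sin\vartheta_j|^{-1/2}\le C$ and $\hat R-\hat R_0=(\hat RM_1)(P_1\hat R_0)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e12}
\EE1_{\mathcal G}\|GM_1\|_2\le C\sqrt k,\qquad\EE1_{\mathcal G}\|G-G_0\|_1\le Ck .
\end{equation}
Next, on $\mathcal G$,
\[
I-G_0=\frac1{2\pi\mathrm i}\oint_{|z|=3/4}\frac{(z/\tau)^L}{1+(z/\tau)^L}\,\hat R_0(z)\,dz .
\]
On this circle $\EE\|D_0\hat R_0\|_2^2\le16l$. Since $(3/4)^{2L}\le k/l$,
\begin{equation}\label{e3}
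\EE1_{\mathcal G}\|I-G_0\|_2^2\le Ck .
\end{equation}
By \eqref{e12}, \eqref{e3} and Markov's inequality, with probability at least $9/10$ the event $\mathcal G$ holds and $\|GM_1\|_2^2$, $\|G-G_0\|_1$ and $\|I-G_0\|_2^2$ are all at most $Ck$.

\emph{Conclusion.} By the definition of $P$, we have $\|GP\|\le1/2$ and $I-P\preceq4G^\top G$. The second inequality gives
\[
\|(I-P)M\|_2^2=\|(I-P)M_0\|_2^2+\|(I-P)M_1\|_2^2\le\|M_0\|_2^2+4\|GM_1\|_2^2 .
\]
The first gives, for $d=\rank P$,
\[
d=\tr(GP)+\tr((I-G_0)P)+\tr((G_0-G)P)\le\frac d2+\sqrt d\,\|I-G_0\|_2+\|G-G_0\|_1 .
\]
Hence $d\le Ck$, and \eqref{success} follows on undoing the scaling.
\end{proof}

The blocks turn this statement into a bound in expectation.

\begin{lemma}\label{l:list}
For every subspace $H$ of dimension $l\ge1$ and every $r\ge1$,
\[
\EE\min_{k,b}\Bigl[\|S_{H,k,b}-S_H\|_2^2+\frac bn\Bigr]\le C\Sigma,\qquad\text{where }\ \Sigma=\sum_{i>r}\mu_i^2+\frac{rl}n .
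\]
\end{lemma}

\begin{proof}
In block $b$ we have $l/n'\le\tau_0^2\le C2^bl/n$. Let $k_b=1\vee\#\{i:|\mu_i|>\tau_0/4\}$. Call the block successful if $N\le n_b$ and $P_{k_b,b}$ satisfies \eqref{success} with $k=k_b$. These events are independent, and each has probability at least $9/10-1/40=7/8$.

For a fixed projector $P$, \eqref{Z} gives $\EE\|P(\bar Z-M)\|_2^2\le l\rank(P)/n'$. So, conditionally on the first subsample and the auxiliary variables, a successful block yields a kernel with expected squared distance to $S_H$ at most
\[
\sum_{|\mu_i|\le\tau_0/4}\mu_i^2+Ck_b\tau_0^2\le C\sum_i(\mu_i^2\wedge\tau_0^2)+C\tau_0^2\le C2^b\Sigma .
\]
The bound $C2^b\Sigma$ also holds for $b=b_*+1$, since $\|S_H\|_2\le1$, $2^{b_*+1}\ge n'$ and $\Sigma\ge1/n$. Use the first successful block, or $b_*+1$ if there is none. This index equals $b$ with probability at most $8^{1-b}$. Summing over $b$ proves the lemma.
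\end{proof}

For $H=H_l$, the Pythagorean and Eckart--Young theorems give
\[
\inf_{S\in\mathcal S(r,l)}\|S-S_*\|_2^2=\|S_*-S_H\|_2^2+\sum_{i>r}\mu_i^2 .
\]
Apply \eqref{agg} conditionally on the candidates. Since $\log(2^{b+1}l^3)\le C(b+l)$, Lemma~\ref{l:list} yields \eqref{oracle}.

Finally, every symmetric $S$ satisfies
\[
\|S-P_HSP_H\|_2^2\le2\|(I-P_H)S\|_2^2\le2\|W^{1/2}S\|_2^2/\lambda_{l+1},
\]
and $P_HSP_H$ has rank at most $\rank(S)\wedge l$. Taking $l=F(\lambda)$ gives \eqref{new}. Taking $S=S_*$ and using $|\hat S-S_*|\le2$ gives the bound $C\delta_n$.
\end{proof}

\section{Estimation on arbitrary graphs: combining spectral estimators and potentials}\label{s:general}

When the eigenfunctions are localized, some low frequency directions are not worth estimating, because a bounded kernel has little mass in them. We find these directions by adding to $W/\lambda$ the potentials $D$ from \eqref{w}.

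\begin{theorem}\label{t:upgen}
On every weighted graph there is a polynomial time estimator $\hat S$, depending on $r,\rho,a$, such that
\[
\EE\|\hat S-S_*\|_2^2\le C\,\Phi_n\log(2r)
\]
whenever $\rank S_*\le r$ and $\|W^{1/2}S_*\|_2\le\rho$.
\end{theorem}

Theorems~\ref{t:lowgen} and~\ref{t:upgen} together prove \eqref{allgraphs}.

\begin{example}
Let $r=1$ and $m=(n+1)^2$. The first graph is a disjoint union of $n+1$ equal cliques. The second consists of $n$ isolated vertices and one clique. Choose the weights so that, in both graphs, all nonzero eigenvalues of $W$ equal $\lambda=n\rho^2/a^2$. The two spectra then coincide, and $\delta_n=a^2$.

The first graph is vertex-transitive, so $\Rn\asymp a^2$. For the second, let $D$ be the indicator of the isolated vertices. Then $\tr(I-D-W/\lambda)_+=1$, so $w_\lambda(1)\le1/n$ and $\Phi_n\le3a^2/n$. Hence $\Rn\asymp a^2/n$. No formula involving only the eigenvalues can therefore give the minimax risk on all graphs.
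\end{example}

\begin{proof}[Proof of Theorem~\ref{t:upgen}]
We may assume $n\ge6$. The function $\psi_n$ is nondecreasing with values in $[1/n,1]$. So the best $\lambda$ among $2^i\rho^2$, $0\le i\le\lceil\log_2n\rceil$, satisfies $\psi_n(\lambda)+\rho^2/\lambda\le2\Phi_n$. Fix this $\lambda$ and write $w=w_\lambda$. Since $w(m)=0$, only the programs \eqref{w} with $k\le m$ need to be solved.

Let $D_k$ attain the minimum in \eqref{w}. Let $E_k$ be the span of the eigenvectors of $D_k+W/\lambda$ with eigenvalues below $1/2$, and let $P_k=P_{E_k}$. Then
\[
\dim E_k\le2k,\qquad I-P_k\preceq2(D_k+W/\lambda).
\]
Since $0\le D_k\le2$, the following holds for tensor products of operators on $L_2(\Pi^2)$:
\begin{align*}
(I-P_k)\otimes(I-P_l)&\preceq2D_k\otimes(I-P_l)+\tfrac2\lambda W\otimes I\\
&\preceq4D_k\otimes D_l+\tfrac8\lambda I\otimes W+\tfrac2\lambda W\otimes I .
\end{align*}
Evaluating these quadratic forms at $S_*$, which is symmetric and bounded by $1$, gives
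\begin{equation}\label{bias}
\|(I-P_k)S_*(I-P_l)\|_2^2\le4w(k)w(l)+10\rho^2/\lambda .
\end{equation}

Let $J=\lfloor\log_2r\rfloor$ and $k_s=2^s-1$ for $0\le s\le J$. Let $l_s$ attain the inner minimum in \eqref{Phi} for $k=k_s$. As $k_s<r$,
\begin{equation}\label{level}
\frac{2^sl_s}n+w(k_s)w(l_s)+\frac{\rho^2}\lambda\le2\Phi_n .
\end{equation}
Put $G_s=E_{k_0}+\dots+E_{k_s}$, so that $G_0=\{0\}$. For $s<J$ let $Q_s$ project onto $G_{s+1}\ominus G_s$, and let $Q_J$ project onto $G_J^\perp$. These projectors sum to $I$ and satisfy $Q_s\preceq I-P_{k_s}$. For $s<J$ we have $\rank Q_s\le2^{s+3}$. With $A=\sum_{s<J}Q_sS_*$,
\[
S_*=A+Q_JA^\top+Q_JS_*Q_J .
\]

The first two terms are estimated linearly. Let $\tilde S=(m^2/n')\sum_jY_j1_{\{(X_j,X_j')\}}$, summed over the second subsample. This kernel is unbiased for $S_*$, and its variance in each unit direction of $L_2(\Pi^2)$ is at most $1/n'$. Put $\hat A=\sum_{s<J}Q_s\tilde SP_{l_s}$. By \eqref{bias} and \eqref{level},
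\[
\EE\|\hat A-A\|_2^2\le\sum_{s<J}\Bigl[\|Q_sS_*(I-P_{l_s})\|_2^2+\frac{2^{s+4}l_s}{n'}\Bigr]\le CJ\Phi_n .
\]

For the last term let $H=(G_J+E_{l_J})\ominus G_J$. Then $\dim H\le2l_J$, and $Q_J-P_H$ is a projector with $Q_J-P_H\preceq I-P_{l_J}$. Again by \eqref{bias} and \eqref{level},
\[
\|Q_JS_*Q_J-S_H\|_2^2\le2\|Q_JS_*(Q_J-P_H)\|_2^2\le C\Phi_n .
\]
If $H=\{0\}$, the estimator $\hat A+Q_J\hat A^\top$ has the required risk. Otherwise, aggregate the kernels $\hat A+Q_J\hat A^\top+S_{H,k,b}$ with weights $2^{-b}/\dim H$. We have $\rank S_H\le r$ and $r\dim H/n\le2^{J+2}l_J/n\le8\Phi_n$. Lemma~\ref{l:list} and \eqref{agg} now bound the risk by $C(J+1)\Phi_n$.
\end{proof}

\end{document}
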